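\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Df}{\Delta_\infty}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ou}{\overline{u}}
\newcommand{\uu}{\underline{u}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[Sign-changing viscosity solutions]{On sign-changing viscosity solutions to a degenerate parabolic equation: existence, comparison and non-uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

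The subject of this paper is a doubly nonlinear parabolic equation for the infinity-Laplacian, with data that may vanish and change sign. Bhattacharya and Marazzi \cite{BM1} solved the problem for positive data. We examine what becomes of their theorem when positivity is dropped.

Let $\Om\subset\R^n$, $n\ge1$, be a bounded domain and $0<T<\infty$. Write $\Om_T=\Om\times(0,T)$ and $P_T=(\Om\times\{0\})\cup(\p\Om\times[0,T))$. For a bounded function $h\in C(P_T)$, we seek a viscosity solution $u\in C(\Om_T\cup P_T)$ of
\begin{equation}\label{pb}
\Df u=(u^3)_t=3u^2u_t\quad\text{in }\Om_T,\qquad u=h\quad\text{on }P_T,
\end{equation}
where $\Df u=\langle D^2u\,Du,Du\rangle$.

The main theorem of \cite{BM1} (Theorem 5.6, together with Theorem 3.3) gives exactly one solution when $\inf h>0$. Its proof depends on the substitution $\log u$. Where $u=0$ this substitution is unavailable and the time derivative drops out of the equation. Nor can one move away from zero by adding a constant. It is left open in \cite{BM1} whether a comparison principle holds without a sign condition, and whether solutions are H\"older continuous. The papers \cite{BM2,BM3} carry the theory of positive solutions over to other equations. For a porous medium equation with the infinity-Laplacian, Portilheiro and V\'azquez \cite{PV} construct a maximal solution for non-negative data.

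More is known about Trudinger's equation $(|u|^{p-2}u)_t=\Delta_pu$, which is in divergence form. Non-negative solutions are studied in \cite{LL,LPS1,LPS2}, and Otto \cite{O} proved uniqueness for time-independent lateral data. For sign-changing weak solutions and $p\ge2$, Anttila, Lindqvist and Parviainen \cite{ALP} proved comparison when there is a gap between the boundary values, and uniqueness for $C^2$ data. Anttila and Parviainen \cite{AP} then obtained uniqueness for data that are H\"older continuous in time with a large enough exponent, which for $p\ge2$ means larger than $(2p-2)/(3p-2)$. These proofs use integration by parts, which is not available for \eqref{pb} when $n\ge2$. We know of no earlier existence or comparison theorem for \eqref{pb} with sign-changing data, and of no example of non-uniqueness for either equation.

We prove three results. First, sub-solutions and super-solutions of arbitrary sign that are strictly ordered on the boundary are strictly ordered inside (Theorem \ref{comp}). Second, problem \eqref{pb} is solvable for \emph{every} bounded continuous $h$ on \emph{every} bounded domain, and it has a largest and a smallest solution (Theorem \ref{exist}). All solutions are locally Lipschitz in $x$ and $\frac14$-H\"older in $t$. The solution is unique if $h$ has no zeros, which contains the theorem of \cite{BM1}. For arbitrary $h$, the solution with data $h+c$ is unique for all but countably many constants $c$ (Corollary \ref{uniq}). Third, the exceptions really occur. On every $C^2$ domain there are continuous lateral data, depending only on $t$, for which \eqref{pb} with zero initial data has two distinct solutions (Theorem \ref{non}). So the existence part of the theorem of \cite{BM1} needs no sign condition, its uniqueness part is false without one, and the strict inequality in Theorem \ref{comp} cannot be relaxed.

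For $n=1$, \eqref{pb} is Trudinger's equation with $p=4$, up to a factor in the time variable. Our example therefore also gives non-uniqueness of viscosity solutions to that equation. We make no claim about weak solutions. We also do not decide whether \eqref{pb} has a unique solution for all smooth data, or for all non-negative data with zeros.

Several of our tools have earlier sources. Comparison with all translates in a small space-time set comes from Caffarelli and V\'azquez \cite{CV}. Kim and Po\v z\'ar \cite{KP} used it, with sets flattened in time, to compare strictly ordered solutions of elliptic-parabolic problems. The concave penalty in Section 4 is that of Ishii and Lions \cite{IL}, and existence is obtained by Perron's method \cite{CIL}. The self-similar solutions used in the example are analogues of the sign-changing ones found by Hulshof \cite{H} for the porous medium equation.

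Section 2 contains definitions, the results we quote and three barriers. Section 3 proves a minimum principle and the comparison principle. Section 4 deals with regularity and existence, and Section 5 with non-uniqueness. The computations are collected at the end. Appendix I (Section 6) verifies the barriers, and Appendix II (Section 7) constructs the self-similar solution needed in Section 5.

\section{Notations and preliminary results}

We write $B_r(x)$ for an open ball, $Q_r=B_r(0)\times(-r^4,r^4)$, and
\[
\Pi(\psi)=\Df\psi-3\psi^2\psi_t .
\]
A continuous function $u$ on an open subset of $\R^{n+1}$ is a \emph{sub-solution} if $\Pi(\psi)\ge0$ at every point where a $C^2$ function $\psi$ touches $u$ from above. It is a \emph{super-solution} if $-u$ is a sub-solution, and a \emph{solution} if it is both. The solutions are the same as in \cite{BM1}, but our sub-solutions and super-solutions are always continuous. (The upper semi-continuous definition would admit the function equal to $-1$ for $t<0$ and to $0$ for $t\ge0$.)

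The following standard facts are used freely. If $u$ is a sub-solution, so is $\lambda u(x_0+rx,t_0+r^4t)$ for $\lambda,r>0$. Maxima of two sub-solutions and locally uniform limits of sub-solutions are sub-solutions. Finally, it is enough for $\psi$ to touch at $(x_0,t_0)$ relative to the half-space $t\le t_0$. To see this, make the contact strict, penalize by $\beta/(t_0-t)$, and let $\beta\to0$.

\begin{lem}\label{change}
Let $u$ be a sub-solution and let $F\in C^2(\R)$ satisfy $F'>0$. If $\psi$ touches $F(u)$ from above, then at the point of contact
\[
\Df\psi\ge3F'(u)^2u^2\psi_t+F''(u)F'(u)^{-2}|D\psi|^4 .
\]
\end{lem}
\begin{proof}
The function $\phi=F^{-1}(\psi)$ touches $u$ from above, and $\Df\psi=F'^3\Df\phi+F'^2F''|D\phi|^4$.
\end{proof}

\begin{lem}\label{oneD}
Let $n=1$ and $w\in C^1$. If $w_x^3$ has a continuous $x$-derivative and $\frac13(w_x^3)_x\ge3w^2w_t$, then $w$ is a sub-solution.
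\end{lem}
\begin{proof}
Let $\psi$ touch $w$ from above at $(x_0,t_0)$. If $w_x\ne0$ there, then $w$ is $C^2$ in $x$ nearby and the claim is clear. Suppose $w_x=0$. If $(w_x^3)_x>0$, then $w(x,t_0)\ge w(x_0,t_0)+c|x-x_0|^{4/3}$ near $x_0$, and no such $\psi$ exists. Hence $3w^2\psi_t=3w^2w_t\le0=\Df\psi$.
\end{proof}

We quote two results. The first is Theorem 3.3 of \cite{BM1}, whose proof does not depend on the dimension. The second is a special case of Theorem 3.2 of \cite{CIL}.

\begin{thm}\label{BM}
Let $u,v\in C(\overline{\Om_T})$ be a sub-solution and a super-solution, both positive on $\overline{\Om_T}$. If $u\le v$ on $P_T$, then $u\le v$ in $\Om_T$.
\end{thm}

\begin{thm}\label{sums}
Let $w,v$ be continuous on open subsets of $\R^m$, and let $\varphi\in C^2(\R^m)$. Suppose that $w(Z)-v(Z')-\varphi(Z-Z')$ has a local maximum at $(Z,Z')$. Then there are symmetric matrices $\mathcal X\le\mathcal Y$ such that $(D\varphi(Z-Z'),\mathcal X)$ lies in the closed second order superjet of $w$ at $Z$, and $(D\varphi(Z-Z'),\mathcal Y)$ lies in the closed subjet of $v$ at $Z'$.
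\end{thm}

The next lemma is proved in Appendix I. The function in part (ii) is a sub-solution whose maximum descends continuously through the level zero.

\begin{lem}\label{bar}
\textup{(i)} Let $k\in C^2$ satisfy $|k|,|k'|\le A$. If $K$ is large, depending only on $A$ and $D$, then $k(t)-K|x|^{1/2}$ is a sub-solution in $0<|x|<D$.

\textup{(ii)} For $k\in\R$ and $L,\ve>0$ there is a sub-solution $\phi$, continuous on $\R^n\times[0,\infty)$, such that
\[
\phi(x,t)\le k-L|x|\quad\text{everywhere},\qquad \phi(0,t)\ge k-2\ve\quad\text{for }0\le t\le c(\ve/L)^4 .
\]
Here $c>0$ is an absolute constant.

\textup{(iii)} Let $\cB(\varrho)=(1-\varrho^2)^2-\frac14$ for $|\varrho|\le1$. For each $A\ge0$ there are $\Lambda>0$ and $\beta\in(0,\frac14)$ such that
\[
\cB'^2\cB''+3\Lambda\cB^3-A\cB^2|\cB'|>0\quad\text{wherever }\cB\ge-\beta .
\]
\end{lem}

\section{Minimum and comparison principles}

We begin with a strong minimum principle at the level zero. The exponent $6$ makes the paraboloid wider than the natural scale $|x|\sim|t|^{1/4}$.

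\begin{lem}\label{parab}
Let $v$ be a super-solution near $G=\{|x-x_0|^6\le c(t_0-t),\ t_1\le t\le t_0\}$, where $c>0$ and $t_1<t_0$. If $v\ge0$ on $G$ and $v(x_0,t_1)>0$, then $v(x_0,t_0)>0$.
\end{lem}
\begin{proof}
Take $\Lambda$ from Lemma \ref{bar}(iii) with $A=0$. For $|x-x_0|\le r(t)$ and $t_1\le t<t_0$, set
\[
\phi=k(t)\,\cB\big(|x-x_0|/r(t)\big),\qquad r(t)=c_1(t_0-t)^{1/6},\qquad k'=-\Lambda r^{-4}k .
\]
Choose $c_1>0$ and $k(t_1)>0$ so small that this region lies in $G$ and $\phi<v$ at $t=t_1$. On the lateral boundary, $\phi<0\le v$. At a first point of contact we would have $\phi=v\ge0$, so $\cB\ge0$. Since $r$ decreases and $\cB$ decreases on $[0,1]$, we have $\phi_t\le k'\cB$. This gives $\Pi(\phi)\ge k^3r^{-4}(\cB'^2\cB''+3\Lambda\cB^3)>0$, which is impossible. Thus $v(x_0,t)\ge\frac34k(t)$. As $r^{-4}$ is integrable, $k$ has a positive limit at $t_0$.
\end{proof}

\begin{thm}[Comparison principle]\label{comp}
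Let $O\subset\R^n\times(-\infty,T)$ be a bounded open set. Let $u$ be a sub-solution and $v$ a super-solution in $O$. Suppose that $\limsup(u-v)<0$ at every point of $\p O$ with $t<T$. Then $u<v$ in $O$.
\end{thm}
\begin{proof}
Suppose not. For some $T'<T$, the set $\{u\ge v,\ t\le T'\}$ is non-empty and compact in $O$. Enclose it in an open set $O'\Subset O$. For small $\ve,\rho>0$, put
\[
F(r)=r+\ve|r|,\qquad H(Z,Z')=|x-y|^6+(s-t)^2-\rho^2,\qquad Z=(x,s),\ Z'=(y,t).
\]
Call $(Z,Z')$ \emph{admissible} if $Z'\in\overline{O'}$, $t\le T'$ and $H\le0$. Fix $\ve,\rho$ so small that $Z\in O$ whenever $Z'\in\overline{O'}$ and $H\le\rho^2$, and that $F(u(Z))<v(Z')$ for admissible pairs with $Z'\in\p O'$.

Let $t_0$ be the least $t$ for which some admissible pair has $F(u(Z))\ge v(Z')$. By continuity, admissible pairs satisfy
\begin{equation}\label{first}
F(u(Z))<v(Z')\ \text{ if }t<t_0,\qquad F(u(Z))\le v(Z')\ \text{ if }t=t_0 .
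\end{equation}
A \emph{contact} is an admissible pair with $t=t_0$ and equality in \eqref{first}. It is a \emph{zero contact} if $u(Z)=v(Z')=0$. Contacts exist, and they have $Z'\in O'$.

\step{Step 1: A zero contact has $H=0$ and $x\ne y$.} Let $Z_0=(x_0,s_0)$ and $Z_0'=(y_0,t_0)$ form a zero contact.

Suppose that $H<0$, or that $Z_0=(y_0,t_0-\rho)$. Then $(Z_0,(y,t))$ is admissible whenever $t_0-t$ is small and $|y-y_0|^6\le\rho(t_0-t)$. By \eqref{first}, $v>0$ at these points for $t<t_0$. Lemma \ref{parab} gives $v(Z_0')>0$, a contradiction.

Suppose that $Z_0=(y_0,t_0+\rho)$. In the same way, $u(x,s)\le0$ whenever $s_0-s$ is small and $|x-x_0|^6\le\rho(s_0-s)$. Moreover $u(x_0,s)<0$ for such $s<s_0$, since no zero contact has $H<0$. Lemma \ref{parab}, applied to $-u$, gives $u(Z_0)<0$, again a contradiction.

\step{Step 2: There is no zero contact.} Assume the contrary. The zero contacts form a compact set, so $|x-y|>\xi_0$ on it for some $\xi_0>0$. For $N,\kappa,\Lambda,\beta>0$, set
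\[
F_\kappa(r)=r+\tfrac\ve2\sqrt{r^2+\kappa^2},\qquad
\Phi=F_\kappa(u(Z))-v(Z')-N\kappa H-\Lambda H_+^3-\frac{\beta}{t_0-t}.
\]
We maximize $\Phi$ over $Z'\in\overline{O'}$, $t<t_0$, $H\le\rho^2$. At a zero contact, $F_\kappa(u)-v=\ve\kappa/2$. Moving this pair slightly back in time, we can choose $\beta=\beta(\kappa)$ so that $\max\Phi>0$ for all $\Lambda$.

As $\Lambda\to\infty$, every limit of maximum points is admissible, has $t\le t_0$, and satisfies $F_\kappa(u)-v\ge N\kappa H$. Since $F_\kappa(r)\le F(r)-\frac\ve2|r|+\frac\ve2\kappa$, such a limit obeys
\[
\big(v-F(u)\big)+\tfrac\ve2|u|\le\tfrac\ve2\kappa+N\kappa|H| .
\]
The first term is non-negative by \eqref{first}, so $|u|+|v|\le C\kappa(1+N|H|)$. Here and below, $C$ and $c$ are independent of $N,\kappa,\Lambda$. For fixed $N$, these limits therefore approach the set of zero contacts as $\kappa\to0$, and $H=0$ on that set. Taking first $\kappa$ small and then $\Lambda$ large, we obtain an interior maximum point with
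\begin{equation}\label{level}
|u(Z)|+|v(Z')|\le C\kappa,\qquad|x-y|>\xi_0 .
\end{equation}

Apply Theorem \ref{sums} in $\R^{n+1}$ to $F_\kappa(u)$ and $v+\beta/(t_0-t)$. The common gradient is
\[
(p,a)=\lambda\big(6|x-y|^4(x-y),\,2(s-t)\big),\qquad\lambda=N\kappa+3\Lambda H_+^2 .
\]
By \eqref{level}, $|p|\ge cN\kappa$ and $|a|\le C|p|$. Let $\mathcal X\le\mathcal Y$ now denote the spatial blocks of the two matrices. Lemma \ref{change} and the inequality for $v$ give
\[
3F_\kappa'(u)^2u^2a+\frac{F_\kappa''(u)}{F_\kappa'(u)^2}|p|^4\le\langle\mathcal Xp,p\rangle\le\langle\mathcal Yp,p\rangle\le3v^2\Big(a-\frac\beta{(t_0-t)^2}\Big)\le3v^2a .
\]
By \eqref{level}, $F_\kappa''(u)\ge c/\kappa$. Hence $|p|^4/\kappa\le C\kappa^2|p|$, that is, $|p|\le C\kappa$. This is false when $N$ is large.

\step{Step 3: Conclusion.} Take a contact $(Z_0,Z_0')$ and put $\hat u=u(\cdot+Z_0-Z_0')$. Suppose that $v(Z_0')>0$. By Step 2, the set of $y$ with $(y,t_0)\in O'$ and $F(\hat u)=v>0$ at $(y,t_0)$ is compact. So there are a domain $D\ni y_0$ and a $\tau>0$ such that $\hat u$ and $v$ are positive on $\overline D\times[t_0-\tau,t_0+\tau]$, and $(1+\ve)\hat u<v$ on the sides and the bottom of this cylinder. The last inequality persists if $1+\ve$ is replaced by a slightly larger $\mu$. Theorem \ref{BM} gives $\mu\hat u\le v$ at $Z_0'$, where $(1+\ve)\hat u=v$. This is a contradiction. If $v(Z_0')<0$, apply the same argument to $-v$ and $-\mu\hat u$, with $\mu$ slightly smaller than $1-\ve$.
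\end{proof}

Comparison with constants shows that the weak maximum and minimum principles hold on such sets $O$.

\section{Existence of solutions of arbitrary sign}

We first control the boundary values.

\begin{lem}\label{bdry}
For $Z_0\in P_T$ and $\ve>0$ there is a sub-solution $\phi\in C(\Om_T\cup P_T)$ with $\phi\le h-\ve$ on $P_T$ and $\phi(Z_0)\ge h(Z_0)-4\ve$.
\end{lem}
\begin{proof}
If $Z_0=(y,s)$ with $y\in\p\Om$, take $\phi=h(Z_0)-2\ve-N(t-s)^2-K|x-y|^{1/2}$. Choose first $N$ and then $K$ large, and use Lemma \ref{bar}(i). If $Z_0=(y,0)$ with $y\in\Om$, take the function of Lemma \ref{bar}(ii), centered at $y$, with $k=h(Z_0)-2\ve$ and $L$ large.
\end{proof}

Applying the lemma to $-h$ gives the corresponding upper barriers. The next lemma improves the spatial regularity of a sub-solution from below.

\begin{lem}\label{cone}
Let $w$ be a sub-solution with $|w|\le1$ in an open cylinder containing $\overline{Q_3}$, and let $(x_0,t_0)\in Q_1$. Set $\varphi(r)=r^{1/2}$, $\chi(y,t)=3|y-x_0|^2+3(t-t_0)^2$, and
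\[
\tilde w(x,t)=\max_{|y-x_0|\le1}\big\{w(y,t)-L\varphi(|x-y|)-\chi(y,t)\big\}.
\]
If $L$ is a large absolute constant, then $O=\{\tilde w>w\}$ is relatively compact in $Q_3$, and $\tilde w-\ve$ is a sub-solution in $O$ for every $\ve\ge0$.

If in addition $|w(x,t)-w(y,t)|\le L_0|x-y|^{1/2}$ in $Q_3$, the same holds with $\varphi(r)=r/(1+\sqrt r)$ and $L=L(L_0)$.
\end{lem}
\begin{proof}
Let $(x,t)\in O$, let $y$ be a maximizer, and put $r=|x-y|$. Then $r>0$ and $L\varphi(r)+\chi(y,t)<2$. Thus $|y-x_0|<1$, $|t-t_0|<1$, and $r$ is small when $L$ is large. In particular $O\Subset Q_3$.

Let $\psi$ touch $\tilde w$ from above at $(x,t)$. It suffices to show that $\Df\psi>0\ge\psi_t$ there. Up to a constant, $\psi(\cdot,t)$ touches $-L\varphi(|\cdot-y|)$ from above. Hence $\Df\psi\ge-L^3\varphi'^2\varphi''>0$.

Next, $\Theta(y',t')=\psi(x,t')+L\varphi(|x-y'|)+\chi(y',t')$ touches $w$ from above at $(y,t)$. With $e=(y-x)/r$ and $q=D\Theta=L\varphi'e+D\chi$, we have
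\[
3w^2(\psi_t+\chi_t)\le\Df\Theta\le L\varphi''\langle q,e\rangle^2+L\varphi'r^{-1}|D\chi|^2+6|q|^2 .
\]
Note that $|D\chi|,|\chi_t|\le6$. For $\varphi=r^{1/2}$, the right side is at most $-cL^3r^{-5/2}+CLr^{-3/2}+CL^2r^{-1}$. In the second case, $\chi(y,t)\le w(y,t)-w(x,t)\le L_0r^{1/2}$, so $|D\chi|^2\le12L_0r^{1/2}$. The right side is then at most $-cL^3r^{-1/2}+CL_0Lr^{-1/2}+CL^2$. In both cases it is below $-18$ for large $L$. Since $w^2\le1$, we get $\psi_t+\chi_t\le-6$, and so $\psi_t\le0$.
\end{proof}

\begin{lem}[Interior regularity]\label{lip}
If $u$ is a solution with $|u|\le1$ in $Q_{10}$, then
\[
|u(x,t)-u(y,s)|\le C\big(|x-y|+|t-s|^{1/4}\big)\quad\text{in }Q_1,
\]
with an absolute constant $C$.
\end{lem}
\begin{proof}
Take $w=u$ in Lemma \ref{cone}. On $\p O$ we have $\tilde u-\ve<u$. Theorem \ref{comp} gives $\tilde u\le u$, and hence $u(x,t_0)\ge u(x_0,t_0)-L\varphi(|x-x_0|)$. With $\varphi=r^{1/2}$, and after rescaling, this is a H\"older estimate in $Q_3$. The second choice of $\varphi$, applied to $\pm u$, then gives $|u(x,t_0)-u(x_0,t_0)|\le L|x-x_0|$ for $(x_0,t_0)\in Q_1$. We may assume $L\ge2$.

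Center the function of Lemma \ref{bar}(ii) at $(x_0,t_0)$, with $k=\pm u(x_0,t_0)-\ve$, and compare it with $\pm u$ in $B_1(x_0)\times(t_0,1)$. We get $|u(x_0,t)-u(x_0,t_0)|\le3\ve$ for $0\le t-t_0\le c(\ve/L)^4$.
\end{proof}

We can now prove the existence theorem.

\begin{thm}\label{exist}
Let $\Om$ be any bounded domain and let $h\in C(P_T)$ be bounded. Then \eqref{pb} has solutions $\uu_h\le\ou_h$ such that every solution of \eqref{pb} lies between them. Every solution is locally Lipschitz in $x$ and locally $\frac14$-H\"older in $t$ in $\Om_T$. Moreover, $\ou_{h+\ve}\downarrow\ou_h$ as $\ve\downarrow0$.
\end{thm}
\begin{proof}
We may assume $|h|\le1$. Let $\cS$ be the family of sub-solutions $w\in C(\Om_T\cup P_T)$ with $w\ge-1$ and with $w\le h$ on $P_T$. This family contains $-1$ and is closed under maxima. Its members satisfy $w\le1$. Set $\ou=\sup_{w\in\cS}w$. By the maximum principle, $\cS$ contains every solution of \eqref{pb}.

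If $\phi$ is a lower barrier from Lemma \ref{bdry}, then $\max(\phi,-1)\in\cS$. By Theorem \ref{comp}, each upper barrier lies above all members of $\cS$. Hence $\ou=h$ on $P_T$, and $\ou$ is continuous at each point of $P_T$.

To prove continuity at an interior point, translate and rescale so that the point is the origin and $\overline{Q_3}\subset\Om_T$. If $w\in\cS$, then $\max(w,\tilde w)\in\cS$ by Lemma \ref{cone}. It follows that $|\ou(x,t)-\ou(y,t)|\le L|x-y|^{1/2}$ in $Q_1$.

Fix $(x_0,t_0)\in Q_{1/2}$ and a small $\ve>0$. Put $m=\ou(x_0,t_0)$ and $L'=L^2/\ve$, so that $Lr^{1/2}\le\ve+L'r$. Choose $w\in\cS$ with $w(x_0,t_0)>m-\ve$ and replace it by $\max(w,\tilde w)$. Then $w(x,t_0)>m-2\ve-L'|x-x_0|$.

Let $\phi_\pm$ be the functions of Lemma \ref{bar}(ii), centered at $(x_0,t_0)$, with slope $L'$ and $k=\pm m-2\ve$. On the sides and the bottom of $B_{1/2}(x_0)\times[t_0,T)$ we have $\phi_+<w$. Replacing $w$ by $\max(w,\phi_+)$ in this cylinder therefore gives a member of $\cS$. On the same boundary, $-\phi_-$ is strictly above every member of $\cS$, and by Theorem \ref{comp} it stays above inside. Consequently
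\[
|\ou(x_0,t)-\ou(x_0,t_0)|\le4\ve\quad\text{for }0\le t-t_0\le c\ve^8 .
\]
So $\ou$ is continuous. By Dini's argument, it is a uniform limit of members of $\cS$ on each compact set. Hence $\ou\in\cS$.

If $\ou$ were not a super-solution, some $\psi$ would touch it strictly from below at a point where $\Pi(\psi)>0$. For small $\ve>0$, replacing $\ou$ near that point by $\max(\ou,\psi+\ve)$ would give a larger member of $\cS$. Thus $\ou_h=\ou$ is the largest solution, and $\uu_h=-\ou_{-h}$ is the smallest. The regularity statement is Lemma \ref{lip}.

Finally, by Theorem \ref{comp} and Lemma \ref{lip}, the functions $\ou_{h+\ve}$ decrease locally uniformly in $\Om_T$ to a solution $u\ge\ou_h$. Each upper barrier for $h$ lies above $\ou_{h+\ve}$ when $\ve$ is small. So $u$ attains the data $h$, and $u=\ou_h$.
\end{proof}

\begin{cor}\label{uniq}
If $h_1<h_2$ on $P_T$, then $\ou_{h_1}<\uu_{h_2}$. If $h$ has no zeros, then \eqref{pb} has exactly one solution. For arbitrary $h$, the problem with data $h+c$ has exactly one solution for all but countably many $c\in\R$.
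\end{cor}
\begin{proof}
The first claim is Theorem \ref{comp}. If $h$ has no zeros, it has one sign because $P_T$ is connected, say $h>0$. Then $\ou_h<(1+\ve)\uu_h$ for all $\ve>0$. For the last claim, fix $Z\in\Om_T$. The open intervals $(\uu_{h+c}(Z),\ou_{h+c}(Z))$ are disjoint for different $c$, so only countably many are non-empty. Let $Z$ range over a countable dense set.
\end{proof}

\section{Failure of uniqueness}

We first explain the idea informally. In one dimension the equation conserves $\int u^3dx$, so a small perturbation $w$ carries the mass $3\int u^2w\,dx$. If $w$ is introduced while $u$ is large and oscillating, much of this mass remains after the oscillation has died out. It then produces an amplitude far larger than $w$. We use this to build boundary data that double a small boundary value, and we nest infinitely many copies of these data.

Until Theorem \ref{non} we take $n=1$. A \emph{super-solution on $[a,b]\times I$}, with $I$ a compact interval, means a bounded super-solution in $(a,b')\times I'$ for some $b'>b$ and some open $I'\supset I$. It is extended to the left side by
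\[
v(a,t)=\liminf_{x\downarrow a,\ s\to t}v(x,s).
\]
Theorem \ref{comp} applies to such functions. A \emph{staircase} is the graph $x=\gamma(t)$ of a step function, completed by the segments across its jumps.

\begin{lem}\label{stair}
Let $v\ge-M$ be a super-solution on $[0,r]\times[t_0-r^4,t_0]$, and let $|k|\le M$. Suppose that $v\ge k$ on a staircase $x=\gamma(t)\in[0,r)$ over this time interval. Then, with an absolute constant $K$,
\[
v(x,t_0)\ge k-KM\sqrt{x/r}\quad\text{for }\max\gamma\le x\le r .
\]
\end{lem}
\begin{proof}
Rescale so that $M=r=1$. To the right of the staircase, compare $v$ with $k-\ve-2(t_0-t)-K\sqrt x$. This is a sub-solution by Lemma \ref{bar}(i).
\end{proof}

\begin{lem}\label{bump}
Given $r_0,A_1,A_2>0$, there is $c_0\in(0,1)$ with the following property. Let $z(t)$ be piecewise linear on $[t_1,t_2]$, with $|z'|\le A_1$ and $t_2-t_1\le A_2$. Put
\[
\mathcal T=\{x\ge0,\ |x-z(t)|\le r_0,\ t_1\le t\le t_2\}.
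\]
Let $k>0$, and let $v$ be a super-solution on a rectangle containing $\mathcal T$. Suppose that $v\ge-c_0k$ on $\mathcal T$, and that $v\ge k$ at the points of $\mathcal T$ with $t=t_1$ or $x=0$. Then $v(z(t),t)\ge c_0k$ whenever $z(t)\ge0$.
\end{lem}
\begin{proof}
Take $\Lambda,\beta$ from Lemma \ref{bar}(iii) with $A=3r_0^3A_1$. Set
\[
\phi=ke^{-\Lambda(t-t_1)/r_0^4}\,\cB\big((x-z(t))/r_0\big),\qquad c_0=\beta e^{-\Lambda A_2/r_0^4}.
\]
Then $\phi<v$ at the points of $\mathcal T$ where $t=t_1$, $x=0$ or $|x-z(t)|=r_0$. At a first point of contact, $\phi=v\ge-c_0k$, so $\cB\ge-\beta$ and $\Pi(\phi)>0$. This is impossible. Hence $v>\phi$ on $\mathcal T$.
\end{proof}

The next proposition is proved in Appendix II. Part (c) is the amplification described above. Throughout, each statement involving $\pm$ holds for either choice of sign.

\begin{prop}\label{amp}
There are numbers $X\ge2$ and $t_b>0$, non-degenerate closed intervals $J_\pm\subset(0,X)$, and a solution $U\in C^1([0,\infty)\times(0,\infty))$ with the following properties.

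\textup{(a)} $U(0,t)=0$, and $|U|\le1$ where $x\ge1$ or $t=t_b$. For each $x_0>0$, $U\to0$ uniformly on $x\ge x_0$ as $t\downarrow0$. Moreover, there is $t_*>0$ such that on $[x_0,\infty)\times(0,t_*]$ the function $U$ has one sign and $|U|$ is non-decreasing in $t$.

\textup{(b)} Given $0\le a<b$, $0<t_1<t_2$ and $\eta>0$, there is $\eta'>0$ such that the following holds for all $t'\in(t_1,t_2]$. If $v$ is a super-solution on $[a,b]\times[t_1,t']$ and $v\ge\pm U-\eta'$ on the sides and the bottom, then $v\ge\pm U-\eta$ throughout.

\textup{(c)} Given $\kappa,R>0$, there are $t_a\in(0,t_b)$ and $\eta\in(0,1)$ such that the following holds. If $v\ge\pm U-\eta$ is a super-solution on $[0,X]\times[t_a,t_b]$ and $v(0,\cdot)\ge\kappa$, then $v(\cdot,t_b)\ge R$ on $J_\pm$.
\end{prop}

We use $U$ to define a boundary pulse. Put $\omega=t_b+1$. Take $c_0$ from Lemma \ref{bump} with
\[
r_0=\min\{1,|J_+|/2,|J_-|/2\},\qquad A_1=X+2,\qquad A_2=\omega+1,
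\]
and set $\kappa=3/c_0$ and $R=2\kappa/c_0$. Take $t_a,\eta$ from (c). Then take $\eta'$ from (b) for this $\eta$ and the rectangle $[0,X]\times[t_a/4,t_b]$. Choose $x_0>0$ so small that
\begin{equation}\label{shift}
|U(x+x_0,t)-U(x,t)|\le\eta'\quad\text{on this rectangle.}
\end{equation}
Let $0\le\chi\le1$ be continuous, with $\chi=1$ on $[0,t_a/4]$ and $\chi=0$ on $[t_a/2,\omega]$. Define $G(t)=\chi(t)U(x_0,t)$ on $(0,\omega]$ and extend it with period $\omega$. Then $G$ is continuous, and it vanishes at $0$ and on $E=(t_a/2,\omega)$.

\begin{lem}\label{pulse}
Let $0<t'\le t_b$, and let $v$ be a super-solution on $[0,X]\times[0,t']$ with $v(\cdot,0)\ge0$, $v(0,\cdot)\ge\pm G$ and $v(X,\cdot)\ge2$. Then $v\ge\pm U-\eta$ for $t_a/4\le t\le t'$, and $v\ge-2$ where $x\ge1$ or $t=t_b$.
\end{lem}
\begin{proof}
Put $W(x,t)=\pm U(x+x_0,t)$, with $W=0$ at $t=0$. Take $t_*<t_a/4$ as in (a), and consider first $t\le\min(t_*,t')$. If $W<0$ there, then $W_t\le0$, so $W-\ve$ is a sub-solution. If $W>0$ there, then $W_t\ge0$, so $W-2\ve$ is a sub-solution where $W>\ve$. Hence $\max(W-2\ve,-\ve)$ is a sub-solution. In either case, Theorem \ref{comp} gives $v\ge W$ as $\ve\to0$.

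By (b) on $[x_0,X+x_0]$, with arbitrarily small tolerance, $v\ge W$ persists up to time $\min(t_a/4,t')$. By \eqref{shift}, we have $|G|\le\eta'$ on $[t_a/4,t_b]$, and also $v\ge\pm U-\eta'$ at time $t_a/4$ if $t'\ge t_a/4$. Another use of (b) proves the first claim. The second follows from the bounds in (a).
\end{proof}

The next lemma says that a train of pulses turns the boundary value $\kappa$, supplied only between the pulses, into the value $2\kappa$ at $x=X$. The same train works for both signs.

\begin{lem}\label{train}
For every $M>0$ there is $r>X+2$ with the following property. For an integer $N\ge2$, put $S=r^4+1$ and
\[
G_N=G\,\mathbf 1_{[0,N\omega]},\qquad E_N=(-S,0)\cup\bigcup_{j=0}^{N-1}(E+j\omega).
\]
Let $v\ge-M$ be a super-solution on $[0,r]\times[-S,N\omega]$ with $v(0,\cdot)\ge\pm G_N+\kappa\mathbf 1_{E_N}$. Then
\begin{equation}\label{out}
v\ge0\ \text{ on }\big(\{X\}\times[0,N\omega]\big)\cup\big([0,X]\times\{0,N\omega\}\big),\qquad v\ge2\kappa\ \text{ on }\{X\}\times[\omega,N\omega].
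\end{equation}
\end{lem}
\begin{proof}
Assume $M\ge2$, and choose $r$ with $KM\sqrt{(X+2)/r}\le1$. Lemma \ref{stair} with $\gamma=0$ gives $v\ge-1$ on $[0,X+2]\times[-1,0]$. Using it again, with $\gamma=0$ for $t<0$ and $\gamma=1$ for $t\ge0$, we obtain the implication
\begin{equation}\label{far}
v(1,\cdot)\ge-2\ \text{ on }[0,t']\quad\Longrightarrow\quad v\ge-3\ \text{ on }[1,X+2]\times[0,t'] .
\end{equation}
We prove by induction, for $0\le j\le N$, the statement
\[
(H_j)\qquad v\ge-3\ \text{ on }[0,X+2]\times[j\omega-1,j\omega],\qquad v(1,\cdot)\ge-2\ \text{ on }[0,j\omega].
\]
We have already seen $(H_0)$.

Assume $(H_j)$ and put $t_j=j\omega$. On $(t_j-1,t_j)$ we have $v(0,\cdot)\ge\kappa$. Apply Lemma \ref{bump} with $k=\kappa$ to the straight path from $(-2,t_j-1)$ to $(x,t_j)$, stopped just before $t_j$. By continuity,
\begin{equation}\label{reset}
v(x,t_j)\ge c_0\kappa=3\quad\text{for }0<x\le X .
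\end{equation}
If $j<N$, let $t'\in(t_j,t_{j+1}]$ be the largest time such that $v(X,\cdot)\ge2$ on $[t_j,t']$. By Lemma \ref{pulse}, followed by the minimum principle after time $t_j+t_b$, we have $v\ge-2$ on $[1,X]\times[t_j,t']$. The same bound holds on $[0,X]\times[t_j+t_b,t']$ if $t'\ge t_j+t_b$. So the conclusion of \eqref{far} holds up to time $t'$.

Now apply Lemma \ref{bump} to the path that runs from $(-2,t_j-1)$ to $(X,t_j)$ and then stays at $X$ until $t'$. It gives $v(X,t')\ge3$. Hence $t'=t_{j+1}$, and $(H_{j+1})$ follows. This completes the induction. Together with \eqref{reset}, it proves the first part of \eqref{out}.

By Lemma \ref{pulse} and Proposition \ref{amp}(c), $v(\cdot,t_j+t_b)\ge R$ on $J_\pm$. For $j\le N-2$, take the path that leaves the midpoint of $J_\pm$ at time $t_j+t_b$, reaches $X$ at time $t_{j+1}$, and stays there until $t_{j+2}$. On its tube $v\ge-3\ge-c_0R$. Lemma \ref{bump} gives $v(X,\cdot)\ge c_0R=2\kappa$ on $[t_{j+1},t_{j+2}]$.
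\end{proof}

We return to arbitrary dimension.

\begin{thm}\label{non}
Let $\Om\subset\R^n$, $n\ge1$, be a bounded domain of class $C^2$, and let $T>0$. There is a continuous function $g(t)$, supported in $[T/4,3T/4]$, such that for $h(x,t)=g(t)$ we have
\[
\uu_h\le-\tfrac12\qquad\text{and}\qquad\ou_h\ge\tfrac12
\]
at some point of $\Om_T$. In particular, \eqref{pb} has two distinct solutions with zero initial values and lateral values $g$.
\end{thm}
\begin{proof}
\textbf{Step 1: Reduction to one dimension.} Put $M=1+\max|G|/\kappa$, and let $\mathcal U$ be the set of solutions in $\Om_T$ with $|u|\le M$. By Lemma \ref{lip}, $\mathcal U$ is compact for locally uniform convergence.

The distance $d$ to $\p\Om$ is $C^2$ in a collar $\{0<d<d_0\}$, where $|Dd|=1$ and $D^2d\,Dd=0$. For $u\in\mathcal U$ define
\[
\mathcal Ru(x,t)=\min\{u(y,t):\ y\in\Om,\ d(y)=x\},\qquad0<x<d_0 .
\]
This function is continuous. It is a one-dimensional super-solution, because $\Df[\psi(d(y),t)]=\psi_x^2\psi_{xx}$.

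We will construct continuous functions $g_j$ and open sets $O_j\Subset(0,T)$. Each $O_j$ is a finite union of intervals with disjoint closures, and $g_j=0$ on $O_j$. They will satisfy
\begin{equation}\label{cauchy}
\max|g_{j+1}-g_j|\le2^{-j-1}\max|G|/\kappa ,
\end{equation}
and, for a fixed point $(x_1,t_1)$ and both signs, the following property:
\[
(A_j)\qquad u\in\mathcal U,\quad\mathcal Ru(0,\cdot)\ge\pm g_j+2^{-j}\mathbf 1_{O_j}\ \text{ on }(0,T)\quad\Longrightarrow\quad\mathcal Ru(x_1,t_1)>\tfrac12 .
\]
Start with $g_0=0$, $O_0=(T/4,3T/4)$ and $t_1=T/2$. By Lemma \ref{stair}, $(A_0)$ holds if $x_1>0$ is small enough.

\step{Step 2: The inductive step.} Assume $(A_j)$. Put $\lambda=2^{-j-1}/\kappa$, and take $r$ and $S$ from Lemma \ref{train} for the bound $M/\lambda$. For each $N$ and each component $I=(a,b)$ of $O_j$, define $\ell>0$ and $\tau$ by
\[
\ell^4(S+N\omega)=b-a,\qquad\tau(t)=\ell^{-4}(t-a)-S .
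\]
Let $g_{j,N}=\lambda G_N(\tau)$ on each such $I$, and $g_{j,N}=g_j$ elsewhere. Let $O_{j,N}$ be the union of the sets $\tau^{-1}(E_N)$. We claim that for some $N$ the choice $g_{j+1}=g_{j,N}$, $O_{j+1}=O_{j,N}$ satisfies $(A_{j+1})$. The other requirements hold for every $N$.

Suppose that the claim fails. Then, for one of the signs and a sequence $N\to\infty$, there are $u_N\in\mathcal U$ such that $v_N=\mathcal Ru_N$ satisfies
\[
v_N(0,\cdot)\ge\pm g_{j,N}+2^{-j-1}\mathbf 1_{O_{j,N}},\qquad v_N(x_1,t_1)\le\tfrac12 .
\]
We may assume that $u_N\to u\in\mathcal U$. Then $v=\mathcal Ru$ has $v(x_1,t_1)\le\frac12$. For large $N$, Lemma \ref{train} applies on each component $I$ to $v_N/\lambda$, regarded as a function of $(x/\ell,\tau)$.

Fix $t_0\in(0,T)$ and $\ve>0$, and put $m=\pm g_j(t_0)+2^{-j}\mathbf 1_{O_j}(t_0)$. Over a neighborhood of $t_0$ independent of $N$, we have $v_N\ge m-\ve$ on a staircase $\gamma_N$ with $\max\gamma_N\to0$. There are three cases.
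\begin{itemize}
\item If $t_0\notin\overline{O_j}$, take $\gamma_N=0$.
\item If $t_0\in O_j$, then $m=2^{-j}=2\kappa\lambda$. Take $\gamma_N=\ell X$ and use the second part of \eqref{out}.
\item If $t_0$ is an endpoint of a component $I$, then $m=0$. Take $\gamma_N=\ell X$ where $0\le\tau\le N\omega$, and $\gamma_N=0$ elsewhere. Use the first part of \eqref{out} and the continuity of $g_j$.
\end{itemize}
Apply Lemma \ref{stair} with a small radius independent of $N$, and let $N\to\infty$. We get $v(x,t)\ge m-\ve-C_\ve\sqrt x$ for small $x>0$ and $t$ near $t_0$. Thus $v(0,t_0)\ge m$ for every $t_0$. This contradicts $(A_j)$ and proves the claim.

\step{Step 3: Conclusion.} By \eqref{cauchy}, $g_j$ converges uniformly to a continuous function $g$ with $|g|\le M-1$, and $g=0$ outside $O_0$. For $0<\ve<1$, the solution $\ou_{\pm h+\ve}$ belongs to $\mathcal U$. Its lateral values $\pm g+\ve$ exceed $\pm g_j+2^{-j}$ when $j$ is large. By $(A_j)$, $\ou_{\pm h+\ve}(y,t_1)>\frac12$ whenever $d(y)=x_1$. Let $\ve\downarrow0$, and use Theorem \ref{exist} and the identity $\uu_h=-\ou_{-h}$.
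\end{proof}

\section{Appendix I: The barriers of Lemma \ref{bar}}

\noindent\textbf{Part 1: Proof of (i).} For $\phi=k(t)-K|x|^{1/2}$ and $0<|x|<D$,
\[
\Pi(\phi)\ge\tfrac1{16}K^3D^{-5/2}-3A\big(A+KD^{1/2}\big)^2 .
\]
This is positive for large $K$.

\step{Part 2: Proof of (ii).} Put $\mu(m)=\ve|m|/(\ve+|m|)$. Then $\mu\le\min(|m|,\ve)$, and $|\mu'|\le1$ for $m\ne0$. Define the continuous decreasing function $m(t)$ by
\[
\int_{m(t)}^k\mu(\sigma)^3\,d\sigma=4L^4t ,
\]
so that $m'=-4L^4/\mu^3$ when $m\ne0$. With $\gamma=\mu(m(t))/(2L)$, set
\[
\phi(x,t)=\begin{cases}m(t)-L|x|,&|x|\ge\gamma,\\[2pt] m(t)-L\big(|x|^2+\gamma^2\big)/(2\gamma),&|x|<\gamma.\end{cases}
\]
Then $\phi$ is continuous, and $m-L|x|-\mu/4\le\phi\le m-L|x|$. Since $\int_{k-\ve}^k\mu^3\,d\sigma\ge c\ve^4$, both stated bounds follow.

Consider a time with $m\ne0$, so that $\phi$ is $C^1$. Where $|x|\ge\gamma$, we have $\phi_t=m'<0$, and $\phi$ is linear along the outward ray. Any function $\psi$ touching from above there has $\Df\psi\ge0$, so $\Pi(\psi)\ge0$. Where $|x|<\gamma$, we have
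\[
|\phi|\ge\mu/2,\qquad\phi_t\le m'+\tfrac L2|\gamma'|\le\tfrac34m',\qquad\Df\phi\ge-L^3/\gamma=-2L^4/\mu .
\]
Hence $\Pi(\phi)\ge(\frac94-2)L^4/\mu>0$.

Finally, suppose that $m(\bar t)=0$ with $\bar t>0$. For $t<\bar t$ we have $\phi(x,t)\ge\phi(x,\bar t)+\frac34m(t)$, and $m(t)/(\bar t-t)\to\infty$ as $t\uparrow\bar t$. So no $C^2$ function touches $\phi$ from above at time $\bar t$.

\step{Part 3: Proof of (iii).} At the zeros $\varrho^2=\frac12$ of $\cB$, we have $\cB'\ne0$ and $\cB''=2$. Hence there are $\beta_0,c>0$ with $\cB'^2\cB''-A\cB^2|\cB'|\ge c$ where $|\cB|\le\beta_0$. Choose $\Lambda$ so large that the inequality holds where $\cB\ge\beta_0$. Then choose $\beta<\min(\beta_0,\frac14)$ with $3\Lambda\beta^3<c$. \qed

\section{Appendix II: Proof of Proposition \ref{amp}}

For a small $\dl>0$, to be fixed in Part 3, introduce the variables
\[
x=ye^{\dl s},\qquad t=e^{4\dl s}/(4\dl),\qquad v(x,t)=e^{-s}V(y,s).
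\]
Put $t_b=1/(4\dl)$, which corresponds to $s=0$. We have $\frac13(v_x^3)_x-3v^2v_t=e^{-(3+4\dl)s}\cM[V]$, where
\[
\cM[V]=\tfrac13(V_y^3)_y+3V^2(V+\dl yV_y-V_s).
\]
We call $V$ a sub-solution or a super-solution when $v$ is one. These notions are invariant under translations in $s$. All the comparison functions below have the regularity required by Lemma \ref{oneD}, so $\cM\ge0$ shows that they are sub-solutions.

\step{Part 1: The profile and property (a).} For $0\le\dl\le1$, consider
\begin{equation}\label{ode}
(\Psi'^3)'=-9\Psi^2(\Psi+\dl y\Psi'),\qquad\Psi(0)=0,\quad\Psi'(0)=3^{1/4}.
\end{equation}
This is a system for $(\Psi,\Psi'^3)$ with continuous right side, so it has a local solution. The energy $\mathcal E=\Psi'^4+3\Psi^4$ satisfies $\mathcal E'=-12\dl y\Psi^2\Psi'^2$, which gives
\begin{equation}\label{energy}
3e^{-2\dl y^2}\le\mathcal E\le3\quad\text{for }y\ge0 .
\end{equation}
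Thus the solution is global, $|\Psi|\le1$, and the zeros of $\Psi$ are simple.

The system is smooth where $\Psi'\ne0$. Where $\Psi'=0$ we have $(\Psi'^3)'\ne0$, and $(y,\Psi)$ solves a smooth system with $\Psi'$ as the independent variable. So the solution is unique. By compactness it depends continuously on $\dl$ in $C^1_{\rm loc}$. For $\dl=0$ it is a periodic function $\Psi_0$ oscillating between $-1$ and $1$.

Let $\dl>0$. Where $\Psi\ne0$, the function $\rho=-\Psi'/\Psi$ satisfies
\begin{equation}\label{ric}
(\rho^3)'=3\rho^4+9(1-\dl y\rho).
\end{equation}
Call $\dl$ \emph{slow} if $0<\rho(y_1)<1$ for some $y_1>2/\dl$. For $y>2/\dl$, the right side of \eqref{ric} is positive at $\rho=0$ and negative at $\rho=1$. So for slow $\dl$ we have $0<\rho<1$ beyond $y_1$, and $\Psi$ has no zeros there.

It follows that the slow values form an open set, on which the number of zeros of $\Psi$ is finite and locally constant. This number tends to infinity as $\dl\to0$. By connectedness, there are arbitrarily small $\dl>0$ that are not slow. We use only such $\dl$.

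If $\rho\le0$ at some $y>2/\dl$, then \eqref{ric} shows that $\rho$ increases through $0$, and $\dl$ would be slow. Also $\rho<0$ just after a zero of $\Psi$. Therefore
\[
\Psi\ne0\quad\text{and}\quad\rho\ge1\qquad\text{for }y>2/\dl ,
\]
and in particular $|\Psi(y)|\le Ce^{-y}$. Define
\[
U=c_*e^{-s}\Psi(y)=c_*x^{-1/\dl}y^{1/\dl}\Psi(y),
\]
with $c_*\in(0,1]$ so small that $c_*y^{1/\dl}|\Psi(y)|\le1$ for all $y$. Since $\cM[\Psi]=0$, this is a solution. The derivative $U_t$ is a positive multiple of $(\dl y\rho-1)\Psi$, and $y\to\infty$ uniformly on $x\ge x_0$ as $t\downarrow0$. This proves (a).

By homogeneity we may take $c_*=1$ in the proofs of (b) and (c). The arguments are the same for $\Psi$ and $-\Psi$, so we write them for $\Psi$.

\step{Part 2: Property (b).} Write $q=\Psi(y)$. For a function of the form $F(q,s)$, \eqref{ode} gives
\begin{equation}\label{outer}
\cM[F]=F_q^2F_{qq}\Psi'^4+3\big(F^3-F_q^3q^3\big)+3\dl y\Psi'F_q\big(F^2-F_q^2q^2\big)-3F^2F_s .
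\end{equation}
If $F=q+\ve(s)\zeta(q)$ with $\ve'=\sigma\ve$, then $\cM[F]=\ve\mathcal L+O(\ve^2)$, where
\begin{equation}\label{lin}
\mathcal L=\zeta''\Psi'^4+\big(9q^2+6\dl yq\Psi'\big)\big(\zeta-q\zeta'\big)-3\sigma q^2\zeta .
\end{equation}
For given $\zeta$ and $\sigma$, the error is uniform for bounded $y$ and $\dl\le1$.

The rectangle in (b) corresponds to a compact set of $(y,s)$. Take $\zeta=q^2-2$, so that $-2\le\zeta\le-1$. Then $\mathcal L\ge2\Psi'^4+3\sigma q^2-C|q|$ on this set, with $C$ independent of $\sigma$. By \eqref{energy}, this is positive when $\sigma$ is large. So $\Psi+\ve_0e^{\sigma s}\zeta(\Psi)$ is a sub-solution for all small $\ve_0>0$. It lies strictly below $\Psi$ and tends to $\Psi$ uniformly as $\ve_0\to0$. Property (b) follows from Theorem \ref{comp}.

\step{Part 3: Property (c).} Fix $X\ge2$ so that $(0,X)$ contains four consecutive critical points of $\Psi_0$. Then each of $\pm\Psi_0$ has a maximum between two minima in $(0,X)$. For small $\dl$, there are therefore closed intervals $J\subset J^*\subset(0,X)$ such that $\Psi\ge\frac12$ on $J$ and $\Psi=-\frac78$ at both ends of $J^*$. We take $J_+=J$, and obtain $J_-$ from $-\Psi$ in the same way.

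\step{Step 1: Two growing sub-solutions.} In \eqref{lin} take
\[
\sigma=\tfrac65,\qquad\zeta(q)=q+\tfrac34+\tfrac1{100}q^2 .
\]
For $|q|\le1$ we have $\zeta\le1.76$ and $\zeta-q\zeta'\ge0.74$. Also $\zeta(-\frac78)<-\frac1{10}$. On $[0,X]$,
\[
\mathcal L\ge\tfrac1{50}\Psi'^4+(6.66-6.336)q^2-C\dl\ge\tfrac1{50}\mathcal E-C\dl .
\]
By \eqref{energy}, $\mathcal L\ge\frac1{25}$ for small $\dl$. Hence there is $\ve_1\in(0,1)$, independent of such $\dl$, for which
\[
V_1=\Psi+\ve(s)\zeta(\Psi),\qquad\ve'=\tfrac65\ve ,
\]
is a sub-solution on $J^*$ as long as $0<\ve\le\ve_1$. The fact that the rate $\frac65$ exceeds $1$ is what produces the amplification.

Next put $b=\ve_1/(2+2\ve_1)$ and $\sigma'=b^3/64$, and consider
\[
V_2=\mu(s)(\Psi+b),\qquad\mu'=\sigma'\mu,\quad\mu>0 .
\]
Since $(q+b)^3-q^3\ge b^3/4$, formula \eqref{outer} gives, on $[0,X]$,
\[
\cM[V_2]=3\mu^3\Big[(1-\sigma')(q+b)^3-q^3+\dl y\Psi'\big((q+b)^2-q^2\big)\Big]\ge3\mu^3\big(b^3/8-C\dl\big).
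\]
We now fix $\dl$, not slow, and so small that this is positive and the preceding requirements hold.

\step{Step 2: A boundary value spreads at a linear rate.} Say that $\bar y\in[0,X)$ is \emph{reached} if there are $c,S>0$ with the following property. Whenever $0<z<c$, $S'>S$, and $V$ is a super-solution on $[0,X]\times[0,S']$ with
\[
V\ge\Psi-cz,\qquad V(0,\cdot)\ge z ,
\]
we have $V\ge\Psi+cz$ on $[0,\bar y]\times[S,S']$. The point $0$ is reached because $\Psi(0)=0$. We show that every $\bar y<X$ is reached.

Suppose that the supremum $y_*$ of the reached points is less than $X$. Consider
\[
V_0=\Psi(Y)+\ve\gamma(s),\qquad Y=y+\ve\theta(y).
\]
Evaluating $\Psi$ and $\Psi'$ at $Y$, we have
\[
\tfrac13\big((V_0)_y^3\big)_y=\tfrac13(1+\ve\theta')^4(\Psi'^3)'+\ve\theta''(1+\ve\theta')^2\Psi'^3 .
\]
Using \eqref{ode}, we obtain
\begin{equation}\label{hor}
\cM[V_0]=\ve\Big[\theta''\Psi'^3-\theta'\big(12\Psi^3+9\dl Y\Psi^2\Psi'\big)+O\big(|\theta|+|\gamma|+|\gamma'|\big)\Big]+O(\ve^2).
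\end{equation}
For small $l>0$, let $I=[y_l,y_*+l]$ with $y_l=\max(0,y_*-l)$. The point $y_l$ is reached. Choose
\[
\theta(y)=\begin{cases}\big((y-y_*-l)^2-l^2\big)\operatorname{sgn}\Psi'(y_*),&\text{if }\Psi'(y_*)\ne0,\\[2pt]
\big(2l-y+y_*\big)\operatorname{sgn}\Psi(y_*),&\text{if }\Psi'(y_*)=0.\end{cases}
\]
In the second case, \eqref{ode} shows that $\Psi'$ has the sign of $\Psi(y_*)$ just to the left of $y_*$, and the opposite sign just to the right. So in both cases $W=\theta\Psi'$ satisfies $W\ge0$ on $[y_l,y_*]$ and $W(y_*+l)<0$. Moreover $|\theta|+|W|=O(l)$ on $I$.

Let $\gamma$ increase smoothly, in unit time, from $-2\max_I|W|$ to $\frac12|W(y_*+l)|$, and then stay constant. We can arrange that $|\gamma|+|\gamma'|=O(l)$. As $l$ and $\ve$ tend to $0$, the bracket in \eqref{hor} tends to $2|\Psi'(y_*)|^3$ in the first case and to $12|\Psi(y_*)|^3$ in the second. Fix $l$ small. Then $V_0$ is a sub-solution on $I$, for all times and all small $\ve$.

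We have $V_0=\Psi(y)+\ve(W+\gamma)+o(\ve)$ uniformly. Hence there are $c_1,C_1,l'>0$ such that, for small $\ve$:
\begin{itemize}
\item $V_0\le\Psi-c_1\ve$ at the initial time and at $y=y_*+l$;
\item $V_0\le\Psi+C_1\ve$ at $y=y_l$;
\item $V_0\ge\Psi+c_1\ve$ on $[y_l,y_*+l']$ once a unit of time has passed.
\end{itemize}
Let $c,S$ be the constants for $y_l$. Start $V_0$ at time $S$, with $\ve=cz/(2C_1)$. Suppose that $z<c'$, $V(0,\cdot)\ge z$ and $V\ge\Psi-c'z$, where $c'\le c$ is small and $c'<c_1c/(2C_1)$. Then $V_0<V$ on the sides and the bottom of $I\times[S,S']$, and Theorem \ref{comp} gives $V_0\le V$. So $y_*+l'$ is reached, with the constants $c'$ and $S+1$. This is a contradiction.

\step{Step 3: Conclusion.} Let $c,S$ be the constants for the right end of $J^*$. Given $\kappa$ and $R$, take $s_a$ large and negative, and let $t_a$ be the corresponding time. Put
\[
z=\kappa e^{s_a},\qquad\ve_0=cz/2,\qquad\eta=\ve_0/20 .
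\]
Let $v$ be as in (c). For $s_a\le s\le0$ and $0\le y\le X$, we have $x\le X$, $V\ge\Psi-\eta$ and $V(0,s)\ge z$. By Step 2, $V\ge\Psi+2\ve_0$ on $J^*$ at time $s_0=s_a+S$.

Take $V_1$ with $\ve(s_0)=\ve_0$, and define $s_1$ by $\ve(s_1)=\ve_1$. Then
\[
s_1=s_0+\tfrac56\log(\ve_1/\ve_0)=\tfrac16s_a+O(1)\quad\text{as }s_a\to-\infty .
\]
In particular, $s_0<s_1<0$ when $|s_a|$ is large. At time $s_0$ we have $V_1<V$ on $J^*$. At the ends of $J^*$ we have $V_1\le\Psi-\ve_0/10<V$. Hence $V_1\le V$ on $J^*\times[s_0,s_1]$.

Now take $V_2$ with $\mu(s_1)=1+\ve_1$. At time $s_1$,
\[
V_2=\Psi+\ve_1\big(\Psi+\tfrac12\big)<V_1\le V\quad\text{on }J^* .
\]
At the ends of $J^*$, $V_2$ decreases in time because $b<\frac78$. So $V_2\le\Psi-\frac38\ve_1<V$ there for $s_1\le s\le0$. Hence $V_2\le V$ on $J^*\times[s_1,0]$. At $s=0$ we have $x=y$ and $v=V$, and therefore
\[
v(\cdot,t_b)\ge\tfrac12\mu(0)\ge\tfrac12e^{\sigma'|s_1|}\quad\text{on }J .
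\]
The right side exceeds $R$ when $|s_a|$ is large. This proves (c). \qed

\end{document}
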